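# How to Place Marathon Checkpoints Optimally: Subexponential Algorithms for Tracking Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *tracking paths* problem asks for the fewest vertices of a graph such that every $s$-$t$ path visits a different sequence of them. On $H$-minor-free graphs it has a linear kernel and an approximation scheme, but no subexponential algorithm was known, even for planar graphs. We find a solution of size $k$ in time $2^{O(\sqrt k\lg k)}+n^{O(1)}$ on $H$-minor-free graphs and $2^{O(\sqrt k)}+n^{O(1)}$ on planar graphs. Both bounds follow from a meta-theorem for first-order logic with connectivity tests that may delete paths of a guessed forest. The method also gives a faster approximation scheme. For general graphs, we show under standard assumptions that the quadratic kernel is essentially optimal and that time $2^{o(\mathrm{tw}^2)}n^{O(1)}$ is impossible.

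## 1 Introduction

A race director wants to recover each runner's route from the checkpoints that the runner passed. Checkpoints are expensive, so she wants as few as possible. Street maps have small separators, and for most covering problems this makes an optimal solution much easier to find than by exhaustive search. Here, however, whether two detours must be told apart depends on disjoint paths that can cross the whole city. We show that small separators help nonetheless.

Formally, let $s\ne t$ be vertices of a simple undirected graph $G$. A set $T$ of vertices, called *trackers*, is a *tracking set* if no two simple $s$-$t$ paths visit the same sequence of trackers.

> **Tracking**$(G,s,t)$
> **Input:** A graph $G$ and vertices $s,t$.
> **Output:** A tracking set of minimum size, $\mathit{OPT}$.

WeightedTracking minimizes a nonnegative vertex weight instead, and $k$-Tracking asks whether $\mathit{OPT}\le k$.

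**Related Work.** Tracking was introduced for shortest paths in [4]. The version for all paths is NP-complete [3], even on planar graphs [14]. It has a kernel with $O(k^2)$ edges [8] and a 4-approximation [6]. For $H$-minor-free graphs, Goodrich, Gupta, Khodabandeh and Matias [17] gave a linear kernel and an efficient polynomial-time approximation scheme (EPTAS) running in time $2^{O(1/\epsilon^2)}n^{O(1)}$.

These are two of the three usual consequences of bidimensionality, a theory that does not apply to Tracking [17]. The third, a subexponential algorithm, has been missing. To our knowledge the best exact algorithms search a kernel exhaustively, in time $2^{O(k)}$ on $H$-minor-free graphs and $2^{O(k\lg k)}$ in general. Courcelle's theorem applies [14], but gives no useful dependence on the width.

**Our Contributions.**

1. **A meta-theorem for $H$-minor-free graphs.** Every coloring problem definable in *forest logic*, an extension of separator logic [7, 22], is solvable in time $2^{O(\mathrm{tw}\lg \mathrm{tw})}n^{O(1)}$.
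2. **Subexponential algorithms for Tracking.** We obtain time $2^{O(\sqrt k\lg k)}+n^{O(1)}$ on $H$-minor-free graphs and $2^{O(\sqrt k)}+n^{O(1)}$ on planar graphs.
3. **A faster EPTAS.** The exponent in [17] drops from $O(1/\epsilon^2)$ to $O(\frac1\epsilon\lg\frac1\epsilon)$.
4. **Lower bounds for general graphs.** There is no $2^{o(\mathrm{tw}^2)}n^{O(1)}$ algorithm unless FPT = W[1], so the meta-theorem does not extend to all graphs. There is no kernel of size $O(k^{2-\epsilon})$ unless coNP ⊆ NP/poly. A $2^{O(k)}n^{O(1)}$ algorithm would solve 3-SAT with $m$ clauses in time $2^{O(m\lg\lg m/\lg m)}$.

A recent preprint [24] reports algorithms that conflict with the randomized Exponential Time Hypothesis (ETH). We therefore assume no form of ETH, and we do not claim that the running times in items 1–3 are optimal.

**Preliminaries.** We follow [10] for parameterized complexity and graph decompositions, and write $\mathrm{tw}$ for treewidth. Hidden constants may depend on $H$ and on the formula under discussion. Statements marked ⊛ are proved in the appendix.

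## 2 Structural Properties

Distinct vertices $a,b$ of a cycle $C$ form an *entry-exit pair* if $G-(V(C)\setminus\{a,b\})$ has two disjoint paths from $\{s,t\}$ to $\{a,b\}$. We use the following known facts.

**Lemma 1 ([3, 17]).**

- (a) $T$ is a tracking set if and only if no cycle $C$ has an entry-exit pair $a,b$ with $T\cap V(C)\subseteq\{a,b\}$.
- (b) Vertices and edges on no $s$-$t$ path can be deleted in polynomial time. Afterwards, every tracking set is a feedback vertex set.
- (c) Further polynomial-time rules produce a minor $K$ of $G$, the *reduced* graph, with the same optimum. Its tracking sets are feedback vertex sets of $K$ and tracking sets of $G$. If $G$ is $H$-minor-free, then $K$ has $O(\mathit{OPT}+1)$ vertices.
- (d) Let $K'$ be a subgraph of $K$, and let $x$ have degree $\delta$ in $K'$. If $K'-x$ is connected, then every tracking set has at least $\delta-2$ vertices in $K'-x$.

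**Forest Logic.** Consider a graph with $O(1)$ distinguished vertices, colored from a fixed finite set. The coloring need not be proper. It is *admissible* if color $0$ induces a forest $F$. Let $P(x,y)$ be the vertex set of the $x$-$y$ path in $F$, or $\emptyset$ if there is none.

**Definition 1.** *Forest logic* is first-order logic with equality, adjacency, the colors, the distinguished vertices, and all atomic formulas of the form

$$\text{“}u\text{ and }v\text{ lie in one component of } G-\{z_1,\dots,z_i\}-P(x_1,y_1)-\dots-P(x_j,y_j).\text{”}$$

Given a sentence $\varphi$, a coloring is *feasible* if it is admissible and satisfies $\varphi$.

Separator logic is the case $j=0$. Taking $u=v$ lets us express $u\in P(x,y)$.

**Lemma 2.** There is a sentence whose feasible colorings, after the deletions in Lemma 1(b), are exactly the indicator functions of tracking sets.

*Proof.* These indicator functions are admissible by Lemma 1(b). If $T\cap V(C)\subseteq\{a,b\}$, then $C-\{a,b\}$ consists of one or two paths of $F$. So we can quantify over all such $(C,a,b)$ by quantifying over $a$, $b$ and the ends of those paths. By Menger's theorem, $a,b$ is an entry-exit pair if and only if, for every vertex $z$, some path joins $\{s,t\}$ to $\{a,b\}$ after $z$ and those paths are deleted. Hence Lemma 1(a) is expressible. ∎

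**Cell Decompositions.** A deleted path can be long and can shatter the graph. Our main tool confines its unpredictable effects to a few places of bounded degree.

**Definition 2.** Let $F$ be a subforest of a graph $I$, and let $W\subseteq V(I)$. Partition $V(I)$ into single vertices, called *anchors*, and sets called *cells*, so that the set $A$ of anchors contains $W$. Let $Q$ be the adjacency graph of the parts. A *link* is a path of $F$ that joins two anchors and has no anchor inside. A *bundle* is a cell that induces a disconnected graph. The partition is a *cell decomposition* if:

- **(C1)** $Q$ has $O(|W|+1)$ vertices, and every cell has degree $O(1)$ in $Q$.
- **(C2)** All components of a bundle are adjacent to the same anchors and cells, and no two bundles are adjacent.
- **(C3)** Each component of $F-A$ meets at most $c=O(1)$ cells.
- **(C4)** The interior of each link is a union of connected cells.

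**Lemma 3. ⊛** If $I$ is $H$-minor-free, then a cell decomposition exists for every $F$ and $W$, and can be computed in polynomial time.

The proof first cuts a spanning forest compatible with $F$ into parts of bounded degree. It then removes a skeleton containing all links, and groups the remainder into cells. A part cannot be crossed by many far-reaching cells, as this would force a large complete bipartite minor.

## 3 $H$-Minor-Free Graphs

Fix a sentence $\varphi$ of quantifier rank $\ell$. A *boundary* of a subgraph $I$ of $G$ is a set $W\subseteq V(I)$ containing every vertex of $I$ that is distinguished or is incident with an edge outside $I$. We show that $O(|W|\lg|W|)$ bits capture all that $\varphi$ can detect about an admissible coloring of $I$. Counting partial solutions in this way is in the spirit of [5], and our local types resemble those of [16].

**Local Types.** Take a cell decomposition for the forest $F$ of color $0$ in $I$. The *distance* between two non-anchors is the distance between their cells in $Q-A$, a graph of bounded degree.

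Let $\bar u$ be a tuple of non-anchors. Its *window* consists of the cells within distance $c$ of its entries, together with the bundles adjacent to those cells. By (C2), no bundle outside the window is adjacent to it.

A *stub* is a path of $F$ from an entry to another entry or to an anchor, with no anchor inside. We name a stub by its ends. By (C3), its non-anchors lie in the window. A *local deletion* is a list of entries, stubs and connected cells of the window.

Referring to entries by position, the type $\mathrm{tp}_0(\bar u)$ records:

- the cells and colors of the entries;
- the equalities and adjacencies among entries, and their adjacencies to anchors;
- which stubs exist;
- for each local deletion, a family of sets, one for each component of what remains of the window. The set lists the entries in that component, and the anchors and cells outside the window that are adjacent to it. Repeated sets are recorded once.

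Let $\rho_j=2^j(2c+3)$, and define

$$\mathrm{tp}_{j+1}(\bar u)=\Big(\mathrm{tp}_j(\bar u),\ \{\mathrm{tp}_j(\bar uv): v\text{ is a non-anchor within distance }\rho_j\text{ of }\bar u\}\Big).$$

For bounded $j$ and tuple length, types are computable in polynomial time. A type mentions only nearby cells and their adjacent anchors. So it has $O(1)$ possible values once $Q$ and the cells of the entries are known.

**Lemma 4.** If $\bar u$ and $\bar v$ are at distance greater than $\rho_j$, then $\mathrm{tp}_j(\bar u\bar v)$ is determined by $Q$, $\mathrm{tp}_j(\bar u)$ and $\mathrm{tp}_j(\bar v)$.

*Proof.* For $j=0$ the two windows are disjoint and nonadjacent, so the records simply combine. For $j+1$, a vertex $x$ within distance $\rho_j$ of $\bar u$ is farther than $\rho_j$ from $\bar v$. By induction, $\mathrm{tp}_j(\bar ux)$ and $\mathrm{tp}_j(\bar v)$ determine $\mathrm{tp}_j(\bar u\bar vx)$. Vertices near $\bar v$ are symmetric. ∎

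**Definition 3.** The *description* of an admissible coloring of $I$ consists of:

- the graph $Q$ with its vertices numbered, the vertices of $W$ named, and the bundles marked;
- the colors of the anchors;
- the ends and the cells of every link;
- the set $\{\mathrm{tp}_\ell(v): v\text{ a non-anchor}\}$.

Contracting each connected cell, and contracting one component of each bundle while deleting the others, shows that $Q$ is a minor of $I$. It is therefore sparse. If $|W|\le w$ with $w\ge2$, the first item takes $O(w\lg w)$ bits. Given it, the other items take $O(1)$ bits per anchor or cell, so $O(w)$ bits in total.

**Lemma 5.** Let $\chi_1,\chi_2$ be admissible colorings of $I$ with the same description, and let $\chi$ color $V(G)\setminus V(I)$. Then $\chi_1\cup\chi$ is feasible if and only if $\chi_2\cup\chi$ is.

*Proof.* Identify the anchors and cells of the two decompositions by their numbers. This fixes $W$. The links determine which vertices of $W$ are connected in $F$, so both extended colorings are admissible or neither is. Assume both are.

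Two assignments of vertices to variables, one for each coloring, *$j$-match* if they agree on all values that are anchors or lie outside $I$, and the tuples of their remaining values have the same $\mathrm{tp}_j$.

*Claim: 0-matching assignments satisfy the same atomic formulas.*

This is immediate for equality, adjacency and colors. For a connectivity formula, we first identify each deleted path $P(x,y)$. Form an auxiliary graph whose nodes are the vertices of color $0$ among $x$, $y$, the anchors and the vertices outside $I$. Join nodes by the links, stubs and edges outside $I$ that run between them. This graph is the same for both assignments.

An $x$-$y$ path in the auxiliary graph expands to a walk in the forest, so it visits every node on $P(x,y)$. Hence $P(x,y)$ corresponds to the unique shortest $x$-$y$ path in that graph. By (C4), both assignments therefore delete the same list of outside vertices, anchors, connected cells, entries and stubs.

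After this deletion, contract each component of the window, and each surviving cell outside the window, to one vertex. This preserves connectivity between values of variables. Only a bundle outside the window needs checking. It contains no such value, and its neighbors are anchors and connected cells outside the window, each either intact or wholly deleted. By (C2), all its components attach to the same survivors, so merging them is harmless.

The contracted graph is determined by $Q$, the type $\mathrm{tp}_0$, and the part of $G$ outside $I$, up to repeated vertices with equal neighborhoods. This proves the claim.

Now play the $\ell$-round Ehrenfeucht–Fraïssé game. We keep the assignments $j$-matching when $j$ rounds remain, starting from the distinguished vertices. Let $\bar u$ be the current tuple of non-anchors on the side where the opponent picks a vertex $v$.

- If $v$ is an anchor or lies outside $I$, answer with the corresponding vertex.
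- If $v$ is within distance $\rho_{j-1}$ of $\bar u$, the definition of $\mathrm{tp}_j$ provides an answer.
- Otherwise, answer with a vertex of the same $\mathrm{tp}_\ell$, which the description provides. It lies in the same cell, so Lemma 4 applies.

The final assignments 0-match, so by the claim the two colorings agree on $\varphi$. ∎

**Exact Algorithms.** A *hierarchy* for a subgraph $R$ is a rooted binary tree of subgraphs, each with a boundary. Its root is $R$, its leaves have at most two vertices, and each parent is the edge-disjoint union of its children. The boundary of a child contains every vertex that the child shares with its sibling or with its parent's boundary. The *width* is the size of the largest boundary. We process a hierarchy from the leaves upward.

> 1. At a leaf, the candidates are all colorings. At any other node, they are the unions of one table entry from each child that agree on shared vertices.
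> 2. Discard the inadmissible candidates, and compute descriptions of the rest.
> 3. Store in the node's table one cheapest candidate for each description.

Here each vertex has a cost for each color, and the cost of a coloring is the sum.

**Lemma 6.** For every node $I$ and every feasible coloring $\chi$ of $G$, some table entry agrees with $\chi$ on the boundary and can replace $\chi$ on $V(I)$ without losing feasibility or increasing the cost. For width $w$, the tables are computed in time $2^{O(w\lg w)}n^{O(1)}$.

*Proof.* At an internal node, use induction to replace $\chi$ on one child and then on the other. The second replacement does not alter the first child. The restriction to $I$ is now an admissible candidate, as it always is at a leaf. By Lemma 5, it can be replaced by the stored entry with the same description. The running time follows from the length of descriptions. ∎

**Theorem 1.** For fixed $H$ and $\varphi$, a cheapest feasible coloring of an $H$-minor-free graph can be found in time $2^{O(\mathrm{tw}\lg\mathrm{tw})}n^{O(1)}$, and hence in time $2^{O(\sqrt n\lg n)}$. On planar graphs, time $2^{O(\sqrt n)}$ suffices.

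*Proof.* A tree decomposition of width $O(\mathrm{tw})$ can be found in time $2^{O(\mathrm{tw})}n^{O(1)}$ [10], and it gives a hierarchy for $G$ of width $O(\mathrm{tw})$. Apply Lemma 6, evaluate $\varphi$ on each root entry in polynomial time, and return the cheapest feasible entry. We have $\mathrm{tw}=O(\sqrt n)$ by [2].

If $G$ is planar, take the hierarchy from a sphere-cut decomposition of a triangulation of $G$. It has width $w=O(\sqrt n)$ and is computable in polynomial time [13]. For each node $I$ other than the root, a closed curve has $I$ on one side and passes through its boundary vertices, apart from the $O(1)$ distinguished ones that we add.

Add to $Q$ a path that follows this curve through those vertices, with each edge subdivided. The result is planar, so it has an $O(w)$-bit encoding that also numbers its vertices [23]. Marking the subdividing vertices, the start of the path and the distinguished vertices then names all of $W$. So descriptions take only $O(w)$ bits. ∎

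**Theorem 2.** $k$-Tracking can be solved in time $2^{O(\sqrt k\lg k)}+n^{O(1)}$ on $H$-minor-free graphs and $2^{O(\sqrt k)}+n^{O(1)}$ on planar graphs. WeightedTracking can be solved within the bounds of Theorem 1.

*Proof.* The weighted statement follows from Lemma 2 and Theorem 1. For $k$-Tracking, first apply Lemma 1(c), and reject unless the reduced graph has $O(k)$ vertices. ∎

**EPTAS.** We follow the outline of [17], replacing the exhaustive search in each region by our tables.

**Theorem 3.** On $H$-minor-free graphs, Tracking has a $(1+\epsilon)$-approximation running in time $2^{O(\frac1\epsilon\lg\frac1\epsilon)}n^{O(1)}$.

*Proof.* Let $K$ be the reduced graph, and assume $\mathit{OPT}\ge1$. Compute an $r$-division [15, 2]. This partitions the edges into regions $R$, each with at most $r$ vertices and with a set $\partial R$ of $O(\sqrt r)$ vertices shared with other regions, such that

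$$\sum_R|\partial R|=O(|V(K)|/\sqrt r)=O(\mathit{OPT}/\sqrt r).$$

Write $\operatorname{int}R=V(R)\setminus\partial R$.

For each region, find a smallest $Y_R\subseteq\operatorname{int}R$ such that $T_R=Y_R\cup(V(K)\setminus\operatorname{int}R)$ is a tracking set. To do so, build a hierarchy for $R$ of width $O(\sqrt r)$ from separators, with the vertices of $\partial R$ in the boundaries. Apply Lemma 6 and test the root entries. Supersets of tracking sets are tracking sets, so an optimal solution restricted to $\operatorname{int}R$ is a valid choice. Hence $\sum_R|Y_R|\le \mathit{OPT}$.

Consider the trees of $K-T_R$ that are adjacent to at least two vertices of $\partial R$. Let $N_R$ be the set of their vertices that have a neighbor in $\partial R$. By Lemma 1(d), a tree sends at most two edges to any vertex of $\partial R$, and any two such vertices have at most three trees in common. Replacing each tree by an edge between two of its neighbors gives an $H$-minor-free multigraph on $\partial R$ with multiplicity at most three. So there are $O(|\partial R|)$ trees. Contracting each to a vertex and using sparsity again gives $|N_R|=O(|\partial R|)$.

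Output $T=\bigcup_R(Y_R\cup\partial R\cup N_R)$. A cycle inside a region $R$ satisfies Lemma 1(a), because $T_R\cap V(R)\subseteq T$. Any other cycle contains at least two shared vertices. If it contains exactly two, then some path between them has a nonempty interior inside one set $\operatorname{int}R$, and this interior meets $Y_R$ or $N_R$. So every such cycle has three trackers.

Thus $T$ is a tracking set of size $(1+O(1/\sqrt r))\mathit{OPT}$. Take $r=\Theta(1/\epsilon^2)$. ∎

## 4 General Graphs

Our three lower bounds share one construction.

**Cut Systems.** A *test* in a graph $\Lambda$ is a pair of vertices, called *ports*, in one component. A vertex set *cuts* the test if it meets every path between the ports, ends included.

A *cut system* consists of $\Lambda$, some tests called *demands*, and some *choices*. A choice is a pair of tests in different components. The ports of a choice occur in no other test, and no two choices involve the same two components. A *solution* is a set $Z$ that cuts every demand and at least one test of every choice. It is *clean* if it consists of non-ports of degree 2 and $\Lambda-Z$ is a forest.

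To form the *port graph*, make the ports of each component a clique. Then, for each choice $\{p,q\},\{p',q'\}$, identify $p$ with $p'$ and $q$ with $q'$, merging parallel edges. Take a *harmonious* coloring of this graph, meaning a proper coloring in which each pair of colors appears on at most one edge. Harmonious colorings serve a related purpose in [1].

> Construct $G$ from $\Lambda$ as follows.
> 1. Add one *hub* for each color, and join each port to the hub of its color.
> 2. For each demand, join the hubs of its two ports.
> 3. Add $s$ and $t$, adjacent to each other and to all hubs.

**Lemma 7.** Every tracking set of $G$ contains all hubs and a solution. Conversely, the hubs together with any clean solution form a tracking set.

*Proof.* The paths $st$ and $sft$ force each hub $f$ to be a tracker. If a tracker-free path $P$ joins the ports of a demand, then $sfPf't$ and $sff't$ have the same tracker sequence, where $f,f'$ are their hubs. Tracker-free paths for both tests of a choice are indistinguishable in the same way.

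For the converse, let $Z$ be clean. We check Lemma 1(a) for a cycle $C$.

- If $C$ meets $Z$, it is tracked, since a degree-2 vertex other than $s,t$ is in no entry-exit pair.
- If $s$ or $t$ is on $C$, that vertex belongs to every entry-exit pair. If both are on $C$, then $C$ also contains a hub. If just one is, then $C$ contains two hubs. Either way $C$ is tracked.
- Otherwise, $C$ contains a hub because $\Lambda-Z$ is a forest. It contains a second because the ports of a component have distinct colors.

In the last case, suppose $C$ contains exactly two hubs. Each of the two paths between them comes from an edge of the port graph with these two colors, so both come from the same edge. If one path is a hub edge, the other leaves its demand uncut. If neither is, the paths leave both tests of a choice uncut. Both are impossible, so $C$ contains three hubs. ∎

We use a layered form of the greedy bound for harmonious coloring (cf. [19]).

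**Lemma 8. ⊛** Let a graph of maximum degree $\Delta$ be partitioned into layers of at most $N$ vertices, and let $u\ge1$ be an integer. In polynomial time one can find a harmonious coloring in which each color is used at most $u$ times and each layer has its own palette of at most $N/u+\Delta^2(u+1)+1$ colors.

**Selectors.** A *selector* with $D\ge2$ *items* $0,\dots,D-1$ is a cycle $m_0z_0m_1z_1\cdots m_{2D-1}z_{2D-1}$ with demands $\{m_j,m_{j+D}\}$. Indices are taken modulo $2D$. To create a *test for item $i$*, insert one new port between $m_{i+1}$ and $z_{i+1}$, and another between $z_{i+D-1}$ and $m_{i+D}$. A vertex set *exposes* item $i$ if it avoids the open arc from $m_{i+1}$ to $m_{i+D}$. In that case it cuts no test for $i$.

**Lemma 9. ⊛** A set that cuts the demands of a selector has at least two vertices on it. If it has exactly two, it exposes some item. The set $\{z_i,z_{i+D}\}$ cuts all demands, and all tests for items other than $i$.

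A *conflict* between items of different selectors is a choice made of a new test for each item. A solution never exposes two conflicting items.

**Treewidth.** As in [20], the next bound rests on FPT ≠ W[1].

**Theorem 4.** Let $g$ be computable, nondecreasing and unbounded. Unless FPT = W[1], Tracking has no algorithm running in time $2^{\mathrm{tw}^2/g(\mathrm{tw})}n^{O(1)}$.

*Proof.* We reduce from finding a $\kappa$-clique in an $n$-vertex graph. Encode $\kappa$ vertices by $S=\kappa\lceil\lg n\rceil$ bits. Create a layer for each pair of positions and each pair of bit strings that do not name adjacent vertices. The layer has its own copy of the $S$ variables, clauses equating them with the previous copy, and a clause forbidding those strings at those positions. Split long clauses using auxiliary variables.

Each layer now has size $O(S)$. Each clause has two or three distinct variables, and each variable occurs $O(1)$ times. The formula is satisfiable exactly when the clique exists.

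Give each variable a selector whose items are its two values. Give each clause a selector whose items are its literals. Put each literal in conflict with the value that falsifies it. With $h$ hubs and $M$ selectors, Lemmas 7 and 9 show that $\mathit{OPT}\le h+2M$ exactly when the formula is satisfiable.

The port graph has bounded degree. Assign each of its vertices to the earliest layer in which it has a port, and apply Lemma 8 with $u=\lceil\sqrt S\rceil$. Each layer gets $O(\sqrt S)$ hubs. For each selector, form a bag from that selector, $s$, $t$, and the hubs of its own and the previous layer. In layer order, these bags form a path decomposition of width $B=\Theta(\sqrt S)$.

The exponent of the assumed algorithm is at most $\max\{B,B^2/g(\sqrt B)\}$. This is at most $\lg n$ once $n$ exceeds a computable function of $\kappa$. Smaller instances are solved by brute force, so Clique would be in FPT. ∎

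**Quadratic Kernel.** Dell and van Melkebeek [11] proved that, unless coNP ⊆ NP/poly, no polynomial-time algorithm maps $n$-vertex instances of Independent Set to equivalent instances of any problem with $O(n^{2-\epsilon})$ bits.

**Theorem 5.** Unless coNP ⊆ NP/poly, $k$-Tracking has no kernel with $O(k^{2-\epsilon})$ bits or edges, for any $\epsilon>0$.

*Proof.* It suffices to reduce Independent Set to $k$-Tracking with $k=O(n)$. Use variables $x_v,x'_v$ for each vertex $v$. Counting has linear-size circuits. So a 3-CNF formula $\psi$ of size $O(n)$, with auxiliary variables, expresses that $x_v=x'_v$ for all $v$ and that enough of the $x_v$ are true. We must also forbid $x_u\wedge x'_v$ for every edge $uv$.

Build a component, the *board*, with vertices $o,o_1,o_2$. For each variable $y$, add a path

$$o,\ A_y,\ m_y,\ z_y^0,\ B_y,\ B'_y,\ z_y^1,\ m'_y,\ A'_y,\ o_i,$$

where $i=2$ for the variables $x'_v$, and $i=1$ otherwise. Capital letters denote stretches of ports. Make $\{m_y,m'_y\}$ a demand. Put a port $e_y$ in $B_y$, and make $\{e_{x_u},e_{x'_v}\}$ a demand for each edge $uv$. A test for "$y$ is true" has new ports in $A_y$ and $B_y$. A test for "$y$ is false" has new ports in $B'_y$ and $A'_y$.

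Give each clause of $\psi$ a selector whose items are its three literal occurrences. Give each occurrence a selector with items *on* and *off*. Put *off* in conflict with that occurrence's item in the clause selector. Add a choice between a test for *on* and a board test for "this literal is false".

Give all vertices of the port graph distinct colors. Let $k$ count one for each hub, one for each variable and two for each selector. Then $k=O(n)$.

Suppose an assignment satisfies $\psi$ and the edge conditions. Take $z_y^1$ for true variables and $z_y^0$ for false ones. In each clause select a true literal, and select *on* for it and *off* for the others. The board splits into three trees. The ports $e_{x_u}$ and $e_{x'_v}$ share a tree only if both variables are true, and a board test is uncut only if its statement holds. This gives a clean solution, and hence a tracking set of size $k$.

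Conversely, a tracking set of size at most $k$ has exactly one vertex on each subpath from $m_y$ to $m'_y$, exactly two on each selector, and no others in $\Lambda$. Call $y$ true if its tracker comes after all of $B_y$. Every board test whose statement holds is then uncut, and the demands enforce the edge conditions. Each clause exposes a literal. Its occurrence selector cannot expose *off*, so it exposes *on*. The test for "this literal is false" is therefore cut, and the literal is true. ∎

**Solution Size.** Finally, each tracker can carry $\Theta(\lg k)$ bits. The proof borrows the idea of guessing class sizes from [9].

**Theorem 6. ⊛** In time $2^{O(m\lg\lg m/\lg m)}$, a 3-CNF formula with $m$ clauses can be turned into a list of polynomial-size $k$-Tracking instances with $k=O(m/\lg m)$. The formula is satisfiable if and only if some instance is a YES-instance.

## A Deferred Proofs on Structural Properties

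A graph is *$h$-nearly embedded* if it is the union of a graph $\Gamma_0$, embedded in a surface of Euler genus at most $h$, and at most $h$ disjoint *vortices*. Each vortex meets $\Gamma_0$ in vertices $x_1,\dots,x_m$. These lie in order around the vortex's own disc, whose interior avoids $\Gamma_0$. The vortex has a path decomposition $(B_1,\dots,B_m)$ of width at most $h$ with $x_j\in B_j$. We use two published results.

- For each $H$ there is an $h$ such that every $H$-minor-free graph has a tree decomposition of adhesion at most $h$ whose torsos become $h$-nearly embedded after at most $h$ *apices* are deleted [21]. This structure is computable in polynomial time [12].
- An $h$-nearly embedded graph excludes a complete minor whose size depends only on $h$ [18].

**Lemma 10.** There are constants $d,q$, depending only on $h$, with the following property. In any subgraph $\Gamma$ of an $h$-nearly embedded graph, each vertex can be replaced by a tree of *copies*, with each edge joining copies of its ends, so that the resulting graph $\Gamma^*$ has maximum degree at most $d$ and no $K_q$ minor.

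*Proof.* It suffices to treat the whole graph. Replace each vertex of $\Gamma_0$ by a path with one copy for each incident edge, in rotation order, and one spare copy. Put the spare copy of $x_j$ on its disc.

Give each vortex vertex one copy for each bag containing it, and join consecutive copies. The copy of $x_j$ for $B_j$ is its spare copy. Place each vortex edge in a bag containing both its ends. The result has degree at most $h+4$. Taking unions of consecutive bags shows that it is $(2h+1)$-nearly embedded. ∎

### Proof of Lemma 3

**Step 1: Reduction to one torso.** Assume $W\neq\emptyset$, and take the tree decomposition above. For each vertex of $W$, mark a node whose bag contains it. Also mark the branching nodes of the smallest subtree connecting the marked nodes. Each component of unmarked nodes now has one or two marked neighbors.

Partition the tree into $O(|W|)$ pieces. A marked node forms a piece together with the components adjacent only to it. Each remaining component is its own piece. Add to $W$ the apices of the marked nodes and the adhesion sets between pieces.

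Each piece induces a subgraph of $I$. These subgraphs cover all edges and overlap only in $W$. Their intersections with $W$ have total size $O(|W|)$. So it suffices to decompose each of them, and from now on $I$ is one of them.

For the piece of a marked node, let $A_0$ be its apices and $X$ the rest of its bag. For any other piece, let $A_0$ be the union of its two adhesion sets, and let $X=\emptyset$. In both cases $|A_0|\le2h$ and $A_0\subseteq W\subseteq A_0\cup X$. Remove from $X$ all vertices in components of $I-A_0$ that avoid $W$.

Call the components of $I-A_0-X$ *blobs*. Let $\Gamma$ be $I[X]$ with the neighbors in $X$ of each blob made into a clique. It is a subgraph of the torso minus its apices, so Lemma 10 gives $\Gamma^*$. If $S$ is connected in $I-A_0$, then $S\cap X$ is empty or connected in $\Gamma$.

**Step 2: Zones and anchors.** Extend $F-A_0$ to a forest $\Theta$ consisting of a spanning tree of each component of $I-A_0$. Root each tree that meets $X$ at a vertex of $W$. Joining each non-root vertex of $X$ to its nearest proper ancestor in $X$ gives a spanning forest $\Theta_X$ of $\Gamma$. Together with the trees of copies, it gives a spanning forest $\Theta^*$ of $\Gamma^*$.

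Mark one copy of each vertex of $W\cap X$. Cut edges of $\Theta^*$ so that each remaining tree has exactly one marked copy. Call these trees *zones*. Let $\sigma\ge1$ bound the average degree of $K_q$-minor-free graphs, and put $\Delta=d(2\sigma+1)$.

While some zone has $m>\Delta$ adjacent zones, split it as follows. Choose one edge to each adjacent zone, and put a token on its end in the zone. Take a vertex whose branches each carry at most $m/2$ tokens. Its heaviest branch carries at least $(m-d)/d>2\sigma$ tokens. Cut the edge to that branch.

Both new zones have more than $2\sigma$ neighbors, and splitting other zones does not reduce this number. The adjacency graph of the zones is a minor of $\Gamma^*$, so its average degree is at most $\sigma$. Hence at most half of the final zones arose from splits. There are thus at most $2|W|$ zones, each with at most $\Delta$ neighbors.

Let the anchor set $A$ consist of $W$ and all vertices that have a copy incident with a cut edge. A zone is incident with at most $\Delta$ cut edges, since $\Theta^*$ is a forest. If a vertex has copies in several zones, then in each of them it has a copy incident with a cut edge. So each zone contains copies of at most $\Delta+1$ anchors, and each vertex of $X\setminus A$ has all its copies in one zone. We say that such a vertex lies in that zone.

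**Step 3: Districts.** We partition $V(I)\setminus A$ into *districts*. Each zone has a district containing its vertices from $X\setminus A$. A blob with a neighbor in $X\setminus A$ joins the district of one such neighbor. The other blobs are grouped into districts by their neighborhoods.

Such a neighborhood is the union of a subset of $A_0$ and a clique of $\Gamma[A\cap X]$. This graph has bounded degeneracy, so it has $O(|A|+1)$ cliques. Hence there are $O(|W|+1)$ districts.

Because the neighbors of a blob in $X$ form a clique of $\Gamma$, adjacent districts belong to adjacent zones, and each district is adjacent to $O(1)$ anchors. For the same reason:

> (∗) If a connected set $S\subseteq V(I)\setminus A$ meets $X$ in $j\ge1$ zones, then $S$ meets at most $j(\Delta+1)$ districts. If $S$ misses $X$, it lies in one district.

Consider a component $S$ of $\Theta-A$. Look at the vertices of $S\cap X$ with no proper ancestor in $S\cap X$. Either the top vertex of $S$ is the only one, or all of them are adjacent to the blob containing that top vertex. So they form a clique, and there are fewer than $q$ of them. Every other vertex of $S\cap X$ is joined to its $\Theta_X$-parent by an uncut edge.

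By (∗), every component of $\Theta-A$ therefore meets at most $c_0=q(\Delta+1)$ districts. The same holds for every component of $F-A$.

**Step 4: The skeleton.** A link is determined by its ends. If it meets a given district, those ends are among $O(1)$ nearby anchors. So each district meets $O(1)$ links.

Let $A'$ consist of $A\setminus A_0$ and every non-anchor that is next to a vertex of $A_0$ on a link. Each district contains, or is adjacent to, $O(1)$ vertices of $A'$. Root each remaining tree of $\Theta$ at a vertex of $A'$ if it has one. Let the *skeleton* $\Sigma$ consist of $A'$ and all its ancestors.

Make a singleton cell of each non-anchor that belongs to $A'$ or has degree at least 3 in $\Theta[\Sigma]$. The rest of $\Theta[\Sigma]-A$ consists of paths, each of which becomes a cell.

Each district meets $O(1)$ of these skeleton cells. To see this, take the components of $\Theta[\Sigma]-A$ that meet it, together with their $\Theta$-edges to anchors. This forest contains $O(1)$ vertices of $A'$, and these include all its leaves. So it has $O(1)$ branching vertices and paths.

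After any ends in $A_0$ are removed, a link with nonempty interior is a path of $\Theta$ with both ends in $A'$. Its interior is therefore a union of skeleton cells. This proves (C4).

**Step 5: Seeds.** Call the components of $\Theta-\Sigma$ *atoms*. They partition $V(I)\setminus(A\cup\Sigma)$, and each meets at most $c_0$ districts. A *seed* is a union of atoms that is connected in $I$ and meets more than $c_0$ but at most $2c_0$ districts. Any connected union of atoms that meets more than $c_0$ districts contains a seed, found by adding one atom at a time. Choose a maximal family of disjoint seeds greedily.

*Claim: each district meets $O(1)$ of the chosen seeds.*

The *trunk* of a zone consists of its copies of vertices of $\Sigma\cap X$. Since $\Sigma\cap X$ is closed under taking ancestors in $\Theta_X$, a nonempty trunk is connected.

Let $S$ be a seed. By (∗), $S\cap X$ meets at least $q$ zones. The copies of $S\cap X$ form a connected subgraph of $\Gamma^*$ that avoids all trunks.

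This subgraph is adjacent to the trunk of each zone it meets. Indeed, start at $x\in S\cap X$ and climb $\Theta_X$ until reaching $\Sigma$. The vertices passed before then belong to the atom of $x$. They are not anchors, so no edge of the climb is cut, and the climb ends in the trunk of the zone of $x$.

Consequently, $q$ disjoint seeds meeting the same $q$ zones would give a $K_{q,q}$ minor of $\Gamma^*$, and hence a $K_q$ minor. The seeds that meet a given district use only $O(1)$ nearby zones. The claim follows.

**Step 6: The remaining cells.** Delete $A$, $\Sigma$ and the chosen seeds from $I$. By maximality, each remaining component meets at most $c_0$ districts. Attach each component that is adjacent to a seed to one such seed. Each enlarged seed becomes a connected cell.

The components still left are adjacent only to anchors and skeleton cells. Group them into cells according to the districts they meet and the anchors and skeleton cells adjacent to them. This proves (C2). Only $O(1)$ such groups meet any one district.

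Each cell now meets $O(1)$ districts, and each district meets $O(1)$ cells. Together with Step 3, this gives (C1) and (C3). Every step takes polynomial time. ∎

## B Deferred Proofs on General Graphs

**Proof of Lemma 8.** Color the vertices one at a time. When coloring $v$ from the palette of its layer, avoid:

- colors already used $u$ times, of which there are at most $N/u$;
- colors of vertices within distance two of $v$, of which there are at most $\Delta^2$;
- colors that already share an edge with the color of a neighbor of $v$, of which there are at most $\Delta\cdot u\Delta$.

By the second rule, the coloring is proper and the colored neighbors of $v$ have distinct colors. By the third, the color pairs created at $v$ are new. ∎

**Proof of Lemma 9.** A set that cuts the demands meets every closed arc $J_j$ from $m_j$ to $m_{j+D}$. Let $u$ be one of its vertices, lying on the half-open arc $[m_i,m_{i+1})$. Since $D\ge2$, the arc $J_{i+1}$ misses $u$. So there is a second vertex $v$.

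Suppose there is no third. If $u\ne m_i$, then $J_{i+D}$ also misses $u$, so $v\in[m_{i+D},m_{i+D+1}]$. If $u=m_i$, then $J_{i+D-1}$ misses $u$, so $v\in[m_{i+D-1},m_{i+D+1}]$. In both cases, for some $j$ one vertex lies in $[m_j,m_{j+1}]$ and the other in $[m_{j+D},m_{j+D+1}]$. Hence item $j\bmod D$ is exposed.

Removing $z_i$ and $z_{i+D}$ leaves two arcs, each with $D$ consecutive ports $m_j$. So all demands are cut. For a test for item $j\ne i$, one arc between its ports contains exactly the vertices $z_{j+1},\dots,z_{j+D-1}$ among the $z$'s. These include exactly one of $z_i,z_{i+D}$, so both arcs are hit. ∎

**Proof of Theorem 6.** After a linear blow-up, each variable occurs at most three times. Assume $m$ is large. Put $g=\lfloor\frac1{20}\log_3m\rfloor$ and $D=3^g$. Split the clauses into $M=\lceil m/g\rceil$ groups of at most $g$ clauses.

Form a graph $\Xi$ with one vertex for each group and each consistent way of picking one literal from every clause of that group. Join two vertices if they belong to the same group or pick opposite literals. Then $\Xi$ has at most $MD$ vertices and maximum degree $\Delta=O(gD)$. It has an independent set of size $M$ exactly when the formula is satisfiable.

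Apply Lemma 8 with one layer and $u=D$. This partitions $\Xi$ into at most $M+\Delta^2(D+1)+1\le2M$ independent classes. Each has size at most $D$, and at most one edge joins any two classes. Name the vertices within each class by strings of $\beta=\lceil\lg D\rceil$ bits.

Enumerate all ways of giving the classes nonnegative integers $n_j$ that sum to $M$. There are at most $8^M$ ways. For each class with $n_j\ge1$, also enumerate the binary decision trees with $n_j$ leaves that query bits of names. There are at most $(4\beta)^{n_j}$ such trees, and each splits the class into $n_j$ *buckets*. Discard the outcomes that have an empty bucket.

At most $(32\beta)^M=2^{O(m\lg\lg m/\lg m)}$ outcomes remain. Each has $M$ buckets, with at most one edge between any two. Any $n_j$ distinct names are separated by some decision tree with $n_j$ leaves. So $\Xi$ has an independent set of size $M$ if and only if, in some outcome, one can choose pairwise nonadjacent vertices, one from each bucket.

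For each outcome, give every bucket a selector whose items are its vertices and one dummy. Make one test for the dummy a demand, so that the dummy is never exposed. Add a conflict for each edge between buckets.

Each selector has $L=O(D\Delta)=O(m^{1/10}\lg m)$ ports. Lemma 8 with $u=\lceil\sqrt M\rceil$ colors the port graph with $h=O(L^2\sqrt M)=O(M)$ colors. Set $k=h+2M=O(m/\lg m)$. By Lemmas 7 and 9, a tracking set of size at most $k$ exists exactly when the required choice from the buckets exists. ∎
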